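\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{claim}{Claim}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lar}{\mathrm{lar}}
\newcommand{\med}{\mathrm{med}}

\title{Better Approximation Algorithms for Capacitated Vehicle Routing\\ via Paired Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Capacitated Vehicle Routing Problem with vehicle capacity $k$ ($k$-CVRP) in general metrics. For arbitrary $k$, the best known approximation ratios are $2$ for the unit-demand and splittable versions (Zhao and Xiao, 2026) and $\frac52$ for the unsplittable version (Wang, 2026). We give a deterministic $\frac{31}{13}$-approximation algorithm for the unsplittable version, where $\frac{31}{13}<2.385$ and $k$ may be part of the input. For the unit-demand version we obtain the ratio $2-\frac1{k-1}$, which also holds for the splittable version when $k$ is polynomially bounded. Classic tour partitioning does not reach this ratio even with an optimal Hamiltonian cycle.

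Our results improve the known ratios of all three versions for every fixed $k\ge5$. For example, for $k=5$ we reduce the ratio from $1.800$ to $1.750$ in the splittable case and from $2.157$ to $2$ in the unsplittable case. All results come from one algorithm. It partitions pairs of paths from the depot towards the places where they meet, and it chooses these places by weighted matroid parity.
\end{abstract}

\section{Introduction}
An instance of the Capacitated Vehicle Routing Problem (CVRP), which goes back to Dantzig and Ramser~\cite{DR}, consists of a depot and $n$ customers in a metric space. Each customer has a positive integer demand. A vehicle of capacity $k$ must deliver all demands in tours that start and end at the depot, and the total length of the tours is to be minimized. We write $k$-CVRP when we want to name the capacity. The problem is \emph{splittable} if several tours may share the demand of a customer, \emph{unsplittable} if they may not, and \emph{unit-demand} if all demands equal $1$. Each version is APX-hard for every $k\ge3$~\cite{AKTT}. For unbounded $k$, the unsplittable version admits no ratio below $\frac32$ unless $\mathrm{P}=\mathrm{NP}$~\cite{GW}.

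Most algorithms for general metrics descend from \emph{Iterated Tour Partitioning} (ITP), which computes a Hamiltonian cycle and cuts it into tours. Given an $\alpha$-approximation algorithm for metric TSP, ITP has ratio $\alpha+1-\frac\alpha k$ for unit and splittable demands~\cite{HR,AG90}, and a variant has ratio at most $\alpha+2$ for unsplittable demands~\cite{AG87}. Even with an optimal cycle, the ratio of ITP on unit demands is no better than $2-\frac1k$~\cite{LS}. Blauth, Traub, and Vygen~\cite{BTV} lowered the bounds $\alpha+1$ and $\alpha+2$ by small constants. For unsplittable demands, Friggstad \emph{et al.}~\cite{FMRS} obtained $\alpha+1+\ln2+\varepsilon$ by combining LP rounding with the \emph{$\delta$-tank} rule, which keeps part of the capacity in reserve. This was improved to $\alpha+1.659$ by Ebert and Weismantel~\cite{EW}, and to about $\alpha+1.647$, or $\alpha+1.548$ for fixed $k$, by Zhao and Xiao~\cite{ZXlp}.

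The dependence on a fixed capacity was studied by Zhao and Xiao~\cite{ZXfixed}. They proved the ratio $\frac52-\Theta(\frac1{\sqrt k})$ for unit and splittable demands and the ratio $\frac52+\ln2-\Theta(\frac1{\sqrt k})$ for unsplittable demands, and they gave dedicated algorithms for the smallest values of $k$.

Two recent papers are closest to ours. Zhao and Xiao~\cite{ZXparity} used weighted matroid parity to compute a Hamiltonian cycle that is short whenever the optimal tours lead far away from the depot. Partitioning this cycle gives the ratio $2$ for unit and splittable demands, and $2+\ln2+\varepsilon$ for unsplittable demands. Wang~\cite{Wang} reduced the latter ratio to $\frac52$. His algorithm first selects some tours by local search, using quota trees and set packing, and then partitions the same cycle. To our knowledge, $2$ and $\frac52$ are the best ratios known for arbitrary $k$.

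\medskip
\noindent\textbf{Other Related Work.} More is known in special metrics. The unit-demand version has a PTAS on trees~\cite{MZptas} and in the Euclidean setting~\cite{FGMRS}. For unsplittable demands, the ratio $\frac32+\varepsilon$ is achievable on trees~\cite{MZtree} and $2+\varepsilon$ in the Euclidean plane~\cite{GMZ}.

\subsection{Our Contributions}
All our algorithms are deterministic and use $O(n^7)$ arithmetic operations on unit-demand and unsplittable instances, for every $k$. Table~\ref{tab:results} compares the ratios.

\begin{enumerate}
\item We give an algorithm PF-ITP that partitions a \emph{paired forest} instead of a Hamiltonian cycle (Sections~\ref{sec:forest} and~\ref{sec:itp}). Its cost is bounded by a sum with one term for each optimal tour, so the remaining analysis concerns a single tour.

\item For unit-demand $k$-CVRP, and for splittable $k$-CVRP with $k=n^{O(1)}$, we obtain the ratio $2-\frac1{k-1}$ (Theorem~\ref{thm:unit} in Section~\ref{sec:split}).

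\item For unsplittable $k$-CVRP, a single run of PF-ITP has ratio $1+\sqrt2-\Theta(\frac1k)$, which is already below $\frac52$ (Theorem~\ref{thm:single} in Section~\ref{sec:unsplit}). The same analysis improves the ratios of~\cite{ZXfixed} for $5\le k\le10$ (Corollary~\ref{cor:small}).

\item Our main result is that the better of two runs has ratio $\frac{31}{13}<2.385$ for unsplittable $k$-CVRP with arbitrary $k$ (Theorem~\ref{thm:main} in Section~\ref{sec:further}).
\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{lccccccc}
\hline
$k$ & 5 & 6 & 7 & 8 & 9 & 10 & any\\
\hline
Unit-demand, previous~\cite{ZXfixed,ZXparity} & 1.800 & 1.875 & 1.929 & 1.969 & 2.000 & 2.000 & 2\\
Unit-demand, this paper & \textbf{1.750} & \textbf{1.800} & \textbf{1.834} & \textbf{1.858} & \textbf{1.875} & \textbf{1.889} & $2-\frac1{k-1}$\\
\hline
Unsplittable, previous~\cite{ZXfixed,Wang} & 2.157 & 2.163 & 2.343 & 2.337 & 2.471 & 2.448 & 2.500\\
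Unsplittable, this paper & \textbf{2.000} & \textbf{2.134} & \textbf{2.200} & \textbf{2.167} & \textbf{2.208} & \textbf{2.250} & \textbf{2.385}\\
\hline
\end{tabular}
\caption{Approximation ratios, rounded up. For fixed $k$, the unit-demand rows also apply to splittable demands. For $k\in\{3,4\}$ we do not improve on~\cite{ZXfixed}.}
\label{tab:results}
\end{table}

We build on the matroid parity construction of~\cite{ZXparity} and on the $\delta$-tank rule of~\cite{FMRS}. In that rule, a vehicle uses its reserve only for its last customer. Our new observation concerns a cycle through the depot that is partitioned from both ends towards a meeting point. The two vehicles that arrive there have not used their reserves. If the random offsets of the two sides are suitably coupled, one or two customers at the meeting point can be served at a discount. The discount depends only on these customers, so it can be written into the weights of the matroid parity instance. In contrast to~\cite{ZXparity,Wang}, the structure that we partition therefore depends on the demands. No LP rounding or local search is needed.

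\section{Definitions, Assumptions, and Notations}
\subsection{Problem Definitions}
\begin{definition}
An instance of $k$-CVRP consists of a set $V$ of $n$ customers, a depot $v_0$, a metric $w$ on $V\cup\{v_0\}$, a capacity $k$, and a positive integer demand $d_v$ for each $v\in V$. A \emph{tour} is a closed walk through $v_0$ that delivers a total of at most $k$ to customers on it. An \emph{itinerary} is a set of tours that together meet all demands. The goal is an itinerary of minimum total weight.
\end{definition}

Distinct vertices may have distance zero. A walk may pass a vertex without serving it, since such visits can be shortcut at no cost. The \emph{trivial tour} of a customer $v$ is $(v_0,v,v_0)$.

\subsection{Some Assumptions}
We assume $k\ge3$. If $k=n^{O(1)}$, then splittable $k$-CVRP reduces in polynomial time to unit-demand $k$-CVRP without loss in the approximation ratio~\cite[Section~2.2]{ZXfixed}. Unit-demand instances are special unsplittable instances, so the following assumption covers all cases that we treat.

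\begin{assumption}
Demands are unsplittable and at most $k$. We fix an optimal itinerary $I^*$ in which each tour $T$ visits exactly the set $V(T)\neq\emptyset$ of customers that it serves, each of them once, and meets the depot only at its ends.
\end{assumption}

\subsection{Some Important Notations}
We write $x^+=\max\{x,0\}$. A function on vertices or edges is extended to sets by summation.
\begin{itemize}
\item $h(v)=w(v_0,v)$ is the distance of $v$ from the depot.
\item Each customer $v$ gets a \emph{twin} $v'$, a new vertex at the same location with $d_{v'}=0$. The set of all customers and twins is $X$.
\item A \emph{pair} is a set $A=\{u,v\}$ of two distinct vertices of $X$ with $d(A)\le k$. We put $\ell(A)=h(u)+w(u,v)+h(v)$, which is the weight of the tour $(v_0,u,v,v_0)$.
\end{itemize}
If $u$ and $v$ are customers of a tour $T$ or twins of such customers, the triangle inequality gives
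\begin{equation}\label{eq:basic}
h(A)\le2\max\{h(u),h(v)\}\le\ell(A)\le w(T).
\end{equation}

Our algorithm has two integer parameters, the \emph{period} $p$ and the \emph{reserve} $r$, which satisfy
\begin{equation}\label{eq:pr}
p+r=k+1\qquad\text{and}\qquad2\le r\le p.
\end{equation}
Given these parameters, we define
\[
\beta=2-\frac2p,\qquad
\omega(d)=\min\{p,\ d+(d-r)^+\},\qquad
\gamma(d)=\min\{d,\ r,\ k+1-d\}.
\]
The \emph{price} of a vertex $v\in X$ is $\pi(v)=2\,\omega(d_v)h(v)$. A customer is \emph{big} if $d_v>\frac k2$. By~\eqref{eq:pr}, we have $\omega(d_v)=p$ if $v$ is big, and $\omega(d_v)=d_v+(d_v-r)^+$ otherwise. Moreover, $\omega(d)=\gamma(d)=d$ for $d\le r$.

\section{Paired Forests}\label{sec:forest}
A \emph{branch} is a tree $F$ on the depot and some vertices of $X$ in which the depot is a leaf, together with a designated vertex $t\ne v_0$ of $F$, called its \emph{tip}. Borrowing a term from~\cite{FS}, we call $\reg(F)=w(F)-h(t)\ge0$ the \emph{regret} of $F$.

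\begin{definition}
A \emph{paired forest} $(\F,\M)$ consists of a set $\F$ of branches such that each vertex of $X$ lies in exactly one of them, and a partition $\M$ of their tips into pairs.
\end{definition}

A paired forest always exists: join every vertex of $X$ directly to the depot and pair each customer with its twin. To optimize over paired forests we use the following result. Consider a multigraph whose edges are partitioned into two-element sets, called \emph{lines}. A \emph{parity base} is a set of lines whose edges form a spanning tree in each connected component.

\begin{lemma}[Iwata and Kobayashi~\cite{IK}]\label{lem:IK}
Given a multigraph with $n'$ vertices and $m$ edges, a partition of the edges into lines, and rational weights on the lines, one can find a parity base of minimum weight, if one exists, deterministically with $O(m^3n')$ arithmetic operations.
\end{lemma}

The next lemma uses the construction of Zhao and Xiao~\cite[Section~3.2]{ZXparity}. They allow only the pairs $\{v,v'\}$, with weights determined by $h(v)$. The proof carries over to arbitrary pairs and costs, and we include it for completeness.

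\begin{lemma}\label{lem:parity}
Given a rational cost $c(A)$ for each pair $A$, a paired forest $(\F,\M)$ that minimizes $\beta\sum_{F\in\F}\reg(F)+\sum_{A\in\M}c(A)$ can be found with $O(n^7)$ arithmetic operations.
\end{lemma}
\begin{proof}
Take two copies $x_1,x_2$ of each $x\in X$ and two further vertices $o_1,o_2$. Create the following lines, each with two edges of its own:
\begin{enumerate}
\item for each $\{x,y\}\subseteq X$ with $x\ne y$, the line $\{x_1y_1,x_2y_2\}$ of weight $\beta w(x,y)$;
\item for each $\{x,y\}\subseteq X$ with $x\ne y$, the line $\{o_1x_1,o_1y_1\}$ of weight $\beta(h(x)+h(y))$;
\item for each pair $A=\{x,y\}$, the line $\{o_2x_2,o_2y_2\}$ of weight $c(A)-\beta h(A)$.
\end{enumerate}
The multigraph has two components, $O(n)$ vertices, and $O(n^2)$ edges.

In a parity base, the lines of the first kind form a forest on $X$, and the other lines extend this forest to a spanning tree in both components. Hence each tree of the forest contains exactly one vertex $x$ for which an edge $o_1x_1$ is chosen, and exactly one vertex $t$ for which an edge $o_2t_2$ is chosen. Adding the edge $v_0x$ turns the tree into a branch with tip $t$. The lines of the third kind pair the tips. The objective value of this paired forest equals the weight of the base.

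Conversely, a paired forest has an even number of branches, so its depot edges can be grouped into lines of the second kind. Together with its other edges and its pairs, this gives a parity base whose weight is the objective value. Now apply Lemma~\ref{lem:IK}.
\end{proof}

\section{The PF-ITP Algorithm}\label{sec:itp}
We first partition a single branch, leaving its last tour unfinished. We then finish the tours of two branches together.

\subsection{Partitioning a Branch}
Let $F$ be a branch with tip $t$, and let $U$ be the set of its vertices other than $v_0$ and $t$. A \emph{partial itinerary} for $F$ consists of some tours and one \emph{open walk} from $v_0$ to $t$, which together serve exactly the customers in $U$. The following lemma is an integer version of the $\delta$-tank lemma~\cite{FMRS}. Big customers get trivial tours as in~\cite{ZXfixed,ZXlp}, and the saving on cut edges is counted as in~\cite{AG90}.

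\begin{lemma}\label{lem:branch}
For each $y\in\{0,\dots,p-1\}$ there is a partial itinerary $I_F(y)$ whose open walk delivers at most $y$, such that
\[
\frac1p\sum_{y=0}^{p-1}w(I_F(y))\le h(t)+\beta\reg(F)+\frac{\pi(U)}p.
\]
Only $O(|U|+1)$ of these partial itineraries are distinct, and they can be listed with $O(n^2)$ operations.
\end{lemma}
\begin{proof}
Serve each big customer $v\in U$ by its trivial tour, whose weight is $2h(v)=\pi(v)/p$. Double the edges of $F$ that are not on its $v_0$--$t$ path. This yields a walk from $v_0$ to $t$ through all vertices of $F$, of weight at most $2w(F)-h(t)$. Shortcut it to a path $P=(v_0,u_1,\dots,u_m,u_{m+1}=t)$, where $u_1,\dots,u_m$ are the customers in $U$ that are not big. Then
\begin{equation}\label{eq:path}
w(P)-h(t)\le2\reg(F).
\end{equation}

Write $d_i$ for the demand of $u_i$. For $i\le m$ we have $1\le d_i<p$. Put $y_{m+1}=y$ and $y_i=(y_{i+1}-d_i)\bmod p$ for $i=m,\dots,1$. The vehicle follows $P$, and we maintain that on reaching $u_i$ it has delivered at most $y_i$ since it last left the depot. At $u_i$ with $i\le m$, it acts as follows.
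\begin{enumerate}
\item[(a)] If $y_i+d_i<p$, it serves $u_i$ and continues to $u_{i+1}$.
\item[(b)] If $p\le y_i+d_i\le k$, it serves $u_i$, returns to the depot, and goes to $u_{i+1}$.
\item[(c)] If $y_i+d_i>k$, it returns to the depot, serves $u_i$ by a trivial tour, and goes to $u_{i+1}$.
\end{enumerate}
In case (a) we have $y_{i+1}=y_i+d_i$, and in the other cases the vehicle has delivered nothing when it reaches $u_{i+1}$. So the invariant is maintained and all tours are feasible. This defines $I_F(y)$.

Let $\epsilon_i=h(u_i)+w(u_i,u_{i+1})-h(u_{i+1})\ge0$, so that $\sum_{i=1}^m\epsilon_i=w(P)-h(t)$. Compared with following $P$, case (b) adds $2h(u_i)-\epsilon_i$ to the weight, and case (c) adds $4h(u_i)-\epsilon_i$. If $y$ is uniformly random, then so is $y_i$. Exactly $d_i$ values of $y_i$ lead to (b) or (c), and exactly $(d_i-r)^+$ of them lead to (c). As $d_i\ge1$, the average added weight at $u_i$ is at most $(\pi(u_i)-\epsilon_i)/p$. The average total weight is therefore at most
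\[
w(P)-\frac{w(P)-h(t)}p+\frac{\pi(U)}p=h(t)+\Bigl(1-\frac1p\Bigr)\bigl(w(P)-h(t)\bigr)+\frac{\pi(U)}p,
\]
and~\eqref{eq:path} gives the claimed bound.

For each $i$, the values of $y$ that lead to a given case form an interval modulo $p$. The $O(m)$ endpoints of these intervals divide the values of $y$ into ranges on which $I_F(y)$ is constant.
\end{proof}

\subsection{Closing Two Branches}
Let $A=\{u,v\}$ be the tips of two branches. Suppose that the open walks ending at $u$ and $v$ deliver at most $y$ and $\bar y$, respectively, where $y,\bar y\le p-1$. There are four \emph{closings} that turn these walks into tours and serve $u$ and $v$.
\begin{center}
\begin{tabular}{llll}
\hline
Name & Operation & Added weight & Feasible if\\
\hline
J & join by the edge $uv$, serve both tips & $w(u,v)$ & $y+\bar y+d(A)\le k$\\
J$^+$ & join by $uv$, add the tour $(v_0,u,v,v_0)$ & $w(u,v)+\ell(A)$ & $y+\bar y\le k$\\
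S & each walk serves its tip and returns & $h(A)$ & $y+d_u,\ \bar y+d_v\le k$\\
S$^+$ & both return, add the tour $(v_0,u,v,v_0)$ & $h(A)+\ell(A)$ & always\\
\hline
\end{tabular}
\end{center}
Name the tips so that $d_u\ge d_v$, and put $a=k+1-d(A)\ge1$. The \emph{closing cost} $\lambda(A)$ is the smallest of those of the following values that are defined:
\begin{align*}
\lambda_1(A)&=w(u,v)&&\text{if }d(A)\le r,\\
\lambda_2(A)&=w(u,v)+\Bigl(1-\frac{\min\{a,r\}}p\Bigr)\ell(A)&&\text{for every pair},\\
\lambda_3(A)&=h(A)+\frac{(p-d_v)\,\ell(A)-2a\,h(A)}p&&\text{if }d_u\ge r.
\end{align*}

\begin{lemma}\label{lem:closing}
For each pair $A$, there are a permutation $y\mapsto\bar y$ of $\{0,\dots,p-1\}$ and a feasible closing for each $(y,\bar y)$ such that the average added weight is $\lambda(A)$.
\end{lemma}
\begin{proof}
We realize each of the three values.

\textbf{Case 1: $\lambda_1$.} Let $\bar y=p-1-y$. Then $y+\bar y+d(A)\le p-1+r=k$, so J is always feasible.

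\textbf{Case 2: $\lambda_2$.} Let $a'=\min\{a,r\}$ and $\bar y=(a'-1-y)\bmod p$. If $y<a'$, then $y+\bar y=a'-1\le k-d(A)$, and we use J. For the other $p-a'$ values, $y+\bar y=a'-1+p\le k$, and we use J$^+$.

\textbf{Case 3: $\lambda_3$.} Since $d_u\ge r$, we have $a-1\le k-d_u\le p-1$. Let $\bar y=a-1-y$ for $y<a$, and $\bar y=y$ otherwise. We use J for the $a$ values $y<a$, we use S for $a\le y\le k-d_u$, and we use S$^+$ for the remaining $d_u-r$ values. As $w(u,v)=\ell(A)-h(A)$, the average added weight is
\[
h(A)+\frac{a\,(\ell(A)-2h(A))+(d_u-r)\,\ell(A)}p.
\]
This equals $\lambda_3(A)$ because $a+d_u-r=p-d_v$.
\end{proof}

For a customer and its twin, the closing cost is lower than the usual charge $\pi(u)/p$ by an explicit discount.

\begin{corollary}\label{cor:twin}
For every customer $u$, we have $\lambda(\{u,u'\})\le\frac1p\bigl(\pi(u)-2\gamma(d_u)h(u)\bigr)$.
\end{corollary}
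\begin{proof}
Here $w(u,u')=0$ and $\ell(A)=h(A)=2h(u)$. If $d_u\le r$, then $\lambda_1=0$ and $\omega(d_u)=\gamma(d_u)$. If $r<d_u\le\frac k2$, then $\lambda_3=\frac2p(2d_u-2r)h(u)$, where $\omega(d_u)=2d_u-r$ and $\gamma(d_u)=r$. If $u$ is big, then $\omega(d_u)=p$ and $\gamma(d_u)=\min\{a,r\}$, so $\lambda_2$ gives the bound.
\end{proof}

\subsection{The Algorithm and Its Cost}
Given $p$ and $r$, PF-ITP works as follows.

\medskip
\noindent\textbf{Step 1.} Use Lemma~\ref{lem:parity} with $c(A)=h(A)+\lambda(A)-\pi(A)/p$ to find a paired forest $(\F,\M)$ that minimizes
\[
\Phi(\F,\M)=\beta\sum_{F\in\F}\reg(F)+\sum_{A\in\M}c(A)+\frac{\pi(V)}p.
\]

\noindent\textbf{Step 2.} For each branch, list the distinct partial itineraries of Lemma~\ref{lem:branch}.

\noindent\textbf{Step 3.} For each $A\in\M$, try every combination of a closing and one partial itinerary for each of the two branches. Keep a cheapest feasible combination.
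\medskip

Step 1 dominates the running time. To bound the cost, consider a tour $T\in I^*$. A \emph{pair of $T$} is a pair whose elements are customers of $T$ or their twins. For such a pair $A=\{u,v\}$, let $g_T(A)=w(u,v)$ if $u$ and $v$ are consecutive customers of $T$, and $g_T(A)=0$ otherwise. Define
\begin{equation}\label{eq:PhiT}
\Phi_T(A)=h(A)+\beta\bigl(w(T)-g_T(A)-h(A)\bigr)+\lambda(A)+\frac{\pi(V(T)\setminus A)}p.
\end{equation}

\begin{lemma}\label{lem:cost}
For any choice of a pair $A_T$ of each tour $T\in I^*$, the itinerary returned by PF-ITP has weight at most $\sum_{T\in I^*}\Phi_T(A_T)$.
\end{lemma}
\begin{proof}
For each $A\in\M$, draw $y$ uniformly at random. Use $I_F(y)$ for one branch $F$ and $I_{\bar F}(\bar y)$ for the other branch $\bar F$, and close them as in Lemma~\ref{lem:closing}. Both $y$ and $\bar y$ are uniform. By Lemmas~\ref{lem:branch} and~\ref{lem:closing}, the expected total weight is at most $\Phi(\F,\M)$. Step 3 tries all these combinations, so the returned itinerary has weight at most $\Phi(\F,\M)$.

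It remains to compare $(\F,\M)$ with a paired forest obtained from $I^*$. In each tour $T$, insert every twin directly after its customer, which does not change $w(T)$. Delete a heaviest edge of the subpath that connects the two vertices of $A_T$ and avoids the depot. This edge has weight at least $g_T(A_T)$. Two paths from the depot remain, each containing one vertex of $A_T$. We regard them as branches with these vertices as tips. Their total regret is at most $w(T)-g_T(A_T)-h(A_T)$. The resulting paired forest has $\Phi$-value at most $\sum_T\Phi_T(A_T)$.
\end{proof}

We will often choose the pair $\{u,u'\}$ for a customer $u$ of $T$. By Corollary~\ref{cor:twin},
\begin{equation}\label{eq:twin}
\Phi_T(\{u,u'\})\le\beta w(T)+\frac{\pi(V(T))-2\bigl(p-2+\gamma(d_u)\bigr)h(u)}p.
\end{equation}

\section{An Improvement for Splittable $k$-CVRP}\label{sec:split}
With unit demands, a reserve of two lets us serve two customers of each optimal tour free of charge.

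\begin{theorem}\label{thm:unit}
For every $k\ge3$, unit-demand $k$-CVRP has a $(2-\frac1{k-1})$-approximation algorithm. The same holds for splittable $k$-CVRP with $k=n^{O(1)}$.
\end{theorem}
\begin{proof}
Run PF-ITP with $p=k-1$ and $r=2$. Then $\pi(v)=2h(v)$ for every customer $v$. Let $T\in I^*$, and let $u$ be a customer of $T$ farthest from the depot. If $u$ is the only customer of $T$, then~\eqref{eq:twin} gives $\Phi_T(\{u,u'\})\le\beta w(T)$.

Otherwise, let $v$ be a customer next to $u$ on $T$, and let $A=\{u,v\}$. Then $\lambda(A)\le w(u,v)=g_T(A)$. There are at most $k-2=p-1$ other customers, each of price at most $2h(u)\le\ell(A)$. By~\eqref{eq:PhiT} and~\eqref{eq:basic},
\[
\Phi_T(A)\le\ell(A)+\beta\bigl(w(T)-\ell(A)\bigr)+\frac{p-1}p\,\ell(A)=\beta w(T)+\frac{\ell(A)}p\le\Bigl(2-\frac1p\Bigr)w(T).
\]
The theorem follows from Lemma~\ref{lem:cost}.
\end{proof}

\section{An Improvement for Unsplittable $k$-CVRP}\label{sec:unsplit}
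We first analyze general parameters and then choose them. Call a customer \emph{heavy} if its demand exceeds $r$, and put $\theta_0=\frac{p-1}{k-1}\le1$.

\begin{lemma}\label{lem:single}
Suppose that $p\le3r$, and that a number $\sigma\ge r$ satisfies
\begin{enumerate}
\item[(i)] $\theta_0\,\omega(d)\le\bigl(1+\frac{\sigma-r}k\bigr)d$ for all $d\in\{1,\dots,k\}$, and
\item[(ii)] $3\sigma\ge2(p-r+1)$.
\end{enumerate}
Then PF-ITP has approximation ratio at most $2+\frac{\sigma-2}p$.
\end{lemma}
\begin{proof}
Fix $T\in I^*$ and let $L=w(T)$. For a pair $A$ of $T$, put $N(A)=p\,(\Phi_T(A)-\beta L)$. By Lemma~\ref{lem:cost}, it suffices to find a pair with $N(A)\le\sigma L$. This is immediate from~\eqref{eq:twin} if $L=0$, so assume $L>0$.

Let $H=\max_{v\in V(T)}2h(v)$, so that $0<H\le L$. Let $\theta H$ be the largest value of $2h(v)$ over the heavy customers of $T$, with $\theta=0$ if there are none. Let $Q$ and $W$ be the sums of $d_v$ and of $\omega(d_v)$ over these heavy customers. The other customers have $\omega(d_v)=d_v$. Together with (i), this gives
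\begin{equation}\label{eq:price}
\pi(V(T))\le(\theta W+k-Q)H\qquad\text{and}\qquad\theta_0W+k-Q\le k+\sigma-r.
\end{equation}

\textbf{Case 1: $\theta\le\theta_0$, or some demand on $T$ exceeds $p$.} A customer with demand above $p$ is the only heavy customer of $T$, and then $W=p<Q$. So in both situations~\eqref{eq:price} gives $\pi(V(T))\le(k+\sigma-r)H$. Let $u$ be a farthest customer. Since $\gamma(d_u)\ge1$, inequality~\eqref{eq:twin} yields
\[
N(\{u,u'\})\le(k+\sigma-r)H-(p-1)H=\sigma H\le\sigma L.
\]

In the remaining cases, $\theta>\theta_0$ and every heavy customer $u$ of $T$ has $r<d_u\le p$. Hence $\gamma(d_u)=r$, and $p-2+\gamma(d_u)=k-1$.

\textbf{Case 2: $W-Q+1\le\sigma$.} Let $u$ be a farthest heavy customer. By~\eqref{eq:twin} and~\eqref{eq:price},
\[
N(\{u,u'\})\le\bigl(\theta(W-k+1)+k-Q\bigr)H.
\]
The factor of $H$ is affine in $\theta\in[\theta_0,1]$. At $\theta_0$ it is at most $k+\sigma-r-(p-1)=\sigma$, and at $1$ it equals $W-Q+1\le\sigma$. Thus $N(\{u,u'\})\le\sigma L$.

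\textbf{Case 3: $W-Q+1>\sigma$.} Let $b=p-r$. A heavy customer with demand $d$ has $\omega(d)-d=\min\{d-r,p-d\}\le\frac b2$. With only one heavy customer, (ii) and $\sigma\ge2$ would give
\[
W-Q+1\le\frac b2+1=\frac34\cdot\frac{2(b+1)}3+\frac14\cdot2\le\sigma.
\]
With three or more, we would have $W-Q+1\le Q-3r+1\le p-2r\le r\le\sigma$. So there are exactly two heavy customers $u$ and $v$, say with $d_u\ge d_v$. Put
\[
A=\{u,v\},\qquad s=k-Q\ge0,\qquad z=W-(k-1),\qquad\eta=h(A)/L\le1.
\]
Then $z+s=W-Q+1>\sigma$. The bounds $W\le2Q-2r$ and $W\le p+2d_v-r$ translate into
\begin{equation}\label{eq:z}
z\le b-2s\qquad\text{and}\qquad p-d_v\le b+1-\frac z2.
\end{equation}
The other customers of $T$ have total price at most $sH\le sL$.

Write $A=\{x,y\}$ with $2h(x)\ge h(A)\ge2h(y)$. As $\omega(d_x)\le p\le k-1$, inequality~\eqref{eq:twin} gives
\[
N(\{x,x'\})\le2\bigl(\omega(d_x)-(k-1)\bigr)h(x)+2\omega(d_y)h(y)+sL\le(z\eta+s)L.
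\]
So we may assume $z\eta+s>\sigma$. By (ii) and~\eqref{eq:z}, we have $\sigma>\frac23z+\frac43s$. Comparing this with $z+s>\sigma$ gives $z>s$, and comparing it with $z\eta+s>\sigma$ then gives $\eta>\frac23$.

We now use the pair $A$ itself. Substituting $\lambda_3(A)$ with $a=s+1$ into~\eqref{eq:PhiT}, we get
\[
N(A)\le(p-d_v)\ell(A)-2s\,h(A)+sL\le\bigl(p-d_v+s(1-2\eta)\bigr)L.
\]
By~\eqref{eq:z}, $z>s$, and $\frac23<\eta\le1$,
\[
\frac{N(A)}L+\frac{z\eta+s}2\le b+1-\frac{(1-\eta)z}2+s\Bigl(\frac32-2\eta\Bigr)\le b+1+s\Bigl(1-\frac32\eta\Bigr)\le b+1.
\]
Therefore $N(A)/L<b+1-\frac\sigma2\le\sigma$ by (ii).
\end{proof}

\begin{theorem}\label{thm:single}
Let $k\ge5$, and let $p$ be the integer nearest to $k/\sqrt2$. Then PF-ITP approximates unsplittable $k$-CVRP within the ratio $1+\frac{k-1}p$. This ratio is less than $1+\sqrt2$ and equals $1+\sqrt2-\Theta(\frac1k)$.
\end{theorem}
\begin{proof}
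We apply Lemma~\ref{lem:single} with $\sigma=r=k+1-p$. Since $k\ge5$, we have $p\ge\frac k{\sqrt2}-\frac12\ge\frac{k+1}2$, so $r\le p$. Moreover,
\[
5r-2p=5(k+1)-7p\ge\Bigl(5-\frac7{\sqrt2}\Bigr)k+\frac32>1.
\]
By integrality, $5r\ge2p+2$. This is condition (ii), and it also implies $r\ge2$ and $p\le3r$.

For (i), note that $\omega(d)\le\frac{2p}{k+1}d$ for all $d\ge0$. Indeed, $\omega$ is convex on $[0,\frac{k+1}2]$, it takes the values $0$ and $p$ at the ends of this interval, and it is constant afterwards. Also $2p(p-1)=2(p-\frac12)^2-\frac12\le k^2-\frac12$, so $2p(p-1)\le k^2-1$ by integrality. Thus $\theta_0\,\omega(d)\le d$.

The ratio is $2+\frac{r-2}p=1+\frac{k-1}p$. The last assertion follows from $|\sqrt2\,p-k|\le\frac1{\sqrt2}<1$.
\end{proof}

For individual values of $k$, other parameters can be better.

\begin{corollary}\label{cor:small}
For $k=5,6,7,8,9,10$, unsplittable $k$-CVRP can be approximated within the ratios $2$, $\frac{32}{15}$, $\frac{11}5$, $\frac{13}6$, $\frac{309}{140}$, and $\frac94$, respectively.
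\end{corollary}
\begin{proof}
The following parameters satisfy the hypotheses of Lemma~\ref{lem:single}. The last row is used to check condition (i).
\[
\begin{array}{c|cccccc}
k&5&6&7&8&9&10\\\hline
(p,r)&(4,2)&(5,2)&(5,3)&(6,3)&(7,3)&(8,3)\\
\sigma&2&8/3&3&3&69/20&4\\
\max_{d\in\{1,\dots,k\}}\omega(d)/d&4/3&4/3&5/4&5/4&7/5&7/5
\end{array}\qedhere
\]
\end{proof}

\section{A Further Improvement for Unsplittable $k$-CVRP}\label{sec:further}
Two kinds of tours determine the constant $1+\sqrt2$. Tours with only tiny demands call for a small reserve. Tours with one customer of demand about $\frac k2$ at relative distance $\theta_0$, and tiny demands farther out, call for a large reserve. The critical distance $\theta_0$ depends on $r$, so a tour of the second kind cannot be critical for two different reserves. We exploit this by running PF-ITP twice. Trying several reserves is also part of the algorithms in~\cite{ZXlp}.

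Replacing each demand $d_v$ by $15d_v$ and the capacity $k$ by $15k+14$ does not change which sets of customers fit into a tour. So we may assume that $15$ divides $k+1$. Our algorithm returns the better of the following two itineraries.

\medskip
\noindent\textbf{Run 1.} PF-ITP with $r=\delta_1(k+1)$, where $\delta_1=\frac15$.

\noindent\textbf{Run 2.} PF-ITP with $r=\delta_2(k+1)$, where $\delta_2=\frac13$.

\begin{theorem}\label{thm:main}
For arbitrary $k$, this algorithm is a $\frac{31}{13}$-approximation algorithm for unsplittable $k$-CVRP.
\end{theorem}
\begin{proof}
Let $\Phi^j_T$ be the function~\eqref{eq:PhiT} for run $j$. Fix $T\in I^*$ and let $L=w(T)$. We show that
\[
R:=6\min_A\Phi^1_T(A)+7\min_A\Phi^2_T(A)-26L\le5L,
\]
where the minima range over the pairs of $T$. By Lemma~\ref{lem:cost}, the average of the two runs with weights $\frac6{13}$ and $\frac7{13}$ then costs at most $\frac{31}{13}w(I^*)$. We may assume $L>0$.

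\medskip
\noindent\textbf{Normalization.} Let $q_v=\frac{d_v}{k+1}$, so that $\sum_{v\in V(T)}q_v<1$. In run $j$ we have $\frac{k+1}p=M_j$, where $M_1=\frac54$ and $M_2=\frac32$. Note that $6M_1+7M_2=18$. Adding the values $\pi(v)/p$ of the two runs with weights $6$ and $7$ gives $2f(q_v)h(v)$, where
\[
f(q)=\begin{cases}
18q&\text{if }q\le\frac15,\\[2pt]
18q+\frac{15}2\bigl(q-\frac15\bigr)&\text{if }\frac15\le q\le\frac13,\\[2pt]
36q-5&\text{if }\frac13\le q\le\frac12,\\[2pt]
13&\text{if }q\ge\frac12.
\end{cases}
\]
Let $\Gamma_j$ be the maximum of $2h(u)\bigl(1+M_j\min\{q_u,\delta_j,1-q_u\}\bigr)$ over $u\in V(T)$. By~\eqref{eq:twin} and $2h(u)\le L$,
\begin{equation}\label{eq:R}
R\le\sum_{v\in V(T)}2f(q_v)h(v)-6\Gamma_1-7\Gamma_2.
\end{equation}

Define the \emph{excess} $e(q)=f(q)-18q$, and classify the customers of $T$ by $q=q_v$.
\begin{itemize}
\item \emph{Large}: $q\in[\frac13,\frac23]$. Then $7\le f(q)\le13$ and $e(q)\le\frac{f(q)-5}2\le4$. Also $f(q)\le36q-5$.
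\item \emph{Medium}: $q\in[\frac15,\frac13)\cup(\frac23,\frac45]$. Then $e(q)\le1$ and $e(q)\le\frac15f(q)$.
\item \emph{Small}: all other $q$. Then $e(q)\le0$.
\end{itemize}
There are at most two large customers. Let $f_\lar$ and $e_\lar$ be the sums of $f$ and $e$ over the large customers, define $f_\med$ and $e_\med$ in the same way, and let $E=e_\lar+e_\med$.

\begin{claim}\label{claim}
If $T$ has no large customer, then $E\le3$. If it has exactly one, then $e_\med\le2$ and $E\le5$. If it has two large customers and a medium one, then $E\le5$.
\end{claim}
\begin{proof}[Claim Proof]
There are at most four medium customers. If there are four, then each has $q_v<\frac13$, and $e_\med\le\frac{15}2(1-\frac45)=\frac32$. Otherwise $e_\med\le3$. This proves the first statement.

If $T$ has a large customer, then all medium ones have $q_v<\frac13$. Suppose that there is exactly one large customer, of size $q$. With at most one medium customer, $e_\med\le1$ and $E\le5$. With at least two, $e_\med\le\frac{15}2(\frac35-q)\le2$. In that case $E\le e(q)+\frac{15}2(\frac35-q)\le\frac{19}4$, the maximum being attained at $q=\frac12$.

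Finally, suppose that there are two large customers, of total size $Q$, and a medium one. Then the medium customer is unique, $Q<\frac45$, and $E\le18Q-10+\frac{15}2(\frac45-Q)<\frac{22}5$.
\end{proof}

\noindent\textbf{Case 1: $E\le5$.} Let $H$, $H'$, and $H''$ be the maxima of $2h(v)$ over all customers of $T$, over the medium and large ones, and over the large ones, respectively. An empty maximum is $0$. By definition,
\[
\Gamma_1,\Gamma_2\ge\max\Bigl\{H,\frac54H'\Bigr\}\qquad\text{and}\qquad\Gamma_2\ge\frac32H''.
\]
Put
\[
x=\min\Bigl\{f_\lar,\ \frac{21}2\Bigr\}\qquad\text{and}\qquad y=\min\Bigl\{f_\lar+f_\med-x,\ \frac54\Bigl(13-\frac23x\Bigr)\Bigr\}.
\]
Since $\frac23x\le7$ and $\frac23x+\frac45y\le13$, we have
\[
6\Gamma_1+7\Gamma_2\ge xH''+yH'+\Bigl(13-\frac23x-\frac45y\Bigr)H.
\]
Since $x\le f_\lar$, $x+y\le f_\lar+f_\med$, and $\sum_vf(q_v)\le18+E$, we also have
\[
\sum_{v\in V(T)}2f(q_v)h(v)\le xH''+yH'+(18+E-x-y)H.
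\]
Thus~\eqref{eq:R} gives $R\le(5+E-\frac x3-\frac y5)H$. As $H\le L$, it suffices to prove
\begin{equation}\label{eq:goal}
E\le\frac x3+\frac y5.
\end{equation}

\textbf{Case 1.1: $y=\frac54(13-\frac23x)$.} The right side of~\eqref{eq:goal} is $\frac{13}4+\frac x6$. If there is no large customer, then $E\le3$ by Claim~\ref{claim}. If $x=\frac{21}2$, the right side is $5$. Otherwise there is exactly one large customer and $x=f_\lar<\frac{21}2$. Claim~\ref{claim} then gives $E\le\frac{x-5}2+2\le\frac{13}4+\frac x6$.

\textbf{Case 1.2: $y=f_\lar+f_\med-x$.} Then $f_\lar\le x+y\le\frac{65}4+\frac x6\le18$. The right side of~\eqref{eq:goal} is $\frac2{15}x+\frac15(f_\lar+f_\med)$, and $e_\med\le\frac15f_\med$. So it suffices to show $e_\lar-\frac15f_\lar\le\frac2{15}x$. This is trivial without large customers. With $i\in\{1,2\}$ large customers,
\[
e_\lar-\frac15f_\lar\le\frac3{10}f_\lar-\frac52i.
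\]
If $x=f_\lar\le\frac{21}2$, this bound is at most $\frac2{15}x$, because $\frac16f_\lar\le\frac52$. If $x=\frac{21}2$, we need the bound to be at most $\frac75$. This follows from $f_\lar\le13$ when $i=1$, and from $f_\lar\le18$ when $i=2$.

\medskip
\noindent\textbf{Case 2: $E>5$.} By Claim~\ref{claim}, $T$ has two large customers $u$ and $v$, say with $q_u\ge q_v$, and no medium customer. Put
\[
A=\{u,v\},\qquad Q=q_u+q_v,\qquad s=18(1-Q),\qquad z=f_\lar-18,\qquad\eta=h(A)/L\le1.
\]
Then $z+s=E>5$. The bounds $f_\lar\le36Q-10$ and $f_\lar\le13+36q_v-5$ translate into
\begin{equation}\label{eq:z2}
z\le8-2s\qquad\text{and}\qquad18q_v\ge5+\frac z2.
\end{equation}
In particular $s<3$, that is, $1-Q<\frac16<\delta_1$. So in run $j$ the other customers of $T$ satisfy $\pi(V(T)\setminus A)/p\le M_j(1-Q)L$. We derive three bounds on $R$.

First, $6\Gamma_1+7\Gamma_2\ge18\cdot2\max\{h(u),h(v)\}$. Since $f\le18$, moving both $2h(u)$ and $2h(v)$ to their mean $h(A)$ can only increase $2f(q_u)h(u)+2f(q_v)h(v)-36\max\{h(u),h(v)\}$. Hence~\eqref{eq:R} gives
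\begin{equation}\label{eq:b1}
R\le(z\eta+s)L.
\end{equation}

Next, we use the pair $A$ in both runs. By~\eqref{eq:PhiT}, $\beta\le2$, and $h(A)\le L$,
\[
\Phi^j_T(A)\le2L-h(A)+\lambda(A)+M_j(1-Q)L.
\]
In run $j$, the number $a=k+1-d(A)$ satisfies $a\le r$ and $a/p=M_j(1-Q)$. Using $\ell(A)\le L$, we get $\lambda_2(A)\le(2-M_j(1-Q))L-h(A)$. Thus $\Phi^j_T(A)\le4L-2h(A)$, and
\begin{equation}\label{eq:b2}
R\le26(1-\eta)L.
\end{equation}
As $d_u\ge r$ in both runs, we may also use $\lambda_3(A)$. Here $(p-d_v)/p=1-M_jq_v\ge0$, so $\lambda_3(A)\le h(A)+(1-M_jq_v)L-2M_j(1-Q)h(A)$. With~\eqref{eq:z2}, this gives
\begin{equation}\label{eq:b3}
R\le\bigl(13-18q_v+s(1-2\eta)\bigr)L\le\Bigl(8-\frac z2+s(1-2\eta)\Bigr)L.
\end{equation}

Suppose that $R>5L$. Then~\eqref{eq:b2} gives $\eta<\frac56$, and~\eqref{eq:b1} gives $z\eta>5-s$. By~\eqref{eq:z2} we have $z\le8-2s$, and by~\eqref{eq:b3} we have $z<6+2s(1-2\eta)$. Substituting these two bounds into $z\eta>5-s$ yields
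\begin{equation}\label{eq:two}
s(2\eta-1)<8\eta-5\qquad\text{and}\qquad s(1+2\eta-4\eta^2)>5-6\eta.
\end{equation}
Since $s<3$, the first inequality forces $\eta>\frac12$. Since $5-6\eta>0$, the second forces $1+2\eta-4\eta^2>0$. Eliminating $s$ from~\eqref{eq:two}, we obtain
\[
0<(8\eta-5)(1+2\eta-4\eta^2)-(5-6\eta)(2\eta-1)=-2\eta(4\eta-3)^2,
\]
a contradiction. Hence $R\le5L$ in this case as well.
\end{proof}

\section{Concluding Remarks}
By choosing the meeting points of the paths together with the forest, we lowered the ratio of unsplittable CVRP from $\frac52$ to $\frac{31}{13}$, and we improved all three versions for every fixed $k\ge5$. Two natural targets remain open. We have not reached the ratio $2$ for unsplittable demands. For unit demands, our gain over $2$ vanishes as $k$ grows, so we have not obtained a constant below $2$.

Both gaps are related to the fact that a pair holds only two customers. If an optimal tour has only tiny demands, a pair fills almost none of the reserve. One would like to serve a whole group of nearby customers at each meeting point. The groups must be disjoint, however, and we do not know how to express this condition by matroid parity.

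\end{document}
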